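\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Outer automorphisms and the non-backtracking matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The period matrix of a metric graph is joined to a triangular matrix by an
explicit path of complex matrices, indexed by half-edges and compatible with
the collapse of edges. The Borel forms therefore have trivial periods on the
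moduli space of graphs. This gives a short proof of Igusa's theorem that
$\Out(F_n)\to GL(\infty,\ZZ)$ is zero on reduced rational cohomology.
\end{abstract}

\maketitle

\section*{introduction}

In this paper we use the non-backtracking matrix of a graph to give a short
proof of the following theorem of Igusa \cite{Igusa}, which is also the main
theorem of Igusa, Klein and Williams \cite{IKW}.

\begin{thm}\label{thm:main}
Let $\phi:\Out(F_n)\to GL(n,\ZZ)\subset GL(\infty,\ZZ)$ be given by the action
on the abelianization of the free group $F_n$. Then
\[
  \phi^\ast:H^k(GL(\infty,\ZZ);\QQ)\to H^k(\Out(F_n);\QQ)
\]
vanishes for every $n$ and every $k>0$.
\end{thm}

\begin{rem}
Igusa's proof uses framed graphs. In \cite{IKW} the universal family of graphs
is thickened to a bundle of $C^1$ manifolds, and the index theorem of Dwyer,
Weiss and Williams \cite{DWW} is applied to this bundle. The theorem can also
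be deduced from Galatius's computation of the stable homology of $\Aut(F_n)$
\cite{Galatius}.
\end{rem}

We quote two classical results. One is the contractibility of Outer space
\cite{CV}, on which the earlier proofs also rest. The other lists generators
for the domain of $\phi^\ast$. For an odd integer $q>0$ and a smooth family $A$
of invertible complex matrices, put
\[
  \omega_q(A)=\tr\bigl((A^{-1}dA)^q\bigr).
\]
When $X$ ranges over the convex cone $\cP_n$ of positive definite real
symmetric $n\times n$ matrices, $\omega_q(X)$ is a closed
$GL(n,\ZZ)$-invariant form on $\cP_n$.

\begin{thm}[Borel \cite{Borel}]\label{thm:Borel}
The algebra $H^\ast(GL(\infty,\ZZ);\CC)$ is generated by classes $b_q$ of
degrees $q=5,9,13,\dots$ whose restrictions to each $GL(n,\ZZ)$ are represented
by the forms $\omega_q(X)$.
\end{thm}

See \cite{Brown,BPP} for this formulation. The rest of the proof is linear
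algebra and Stokes' theorem. From now on we fix $q$ and write $\omega$ for
$\omega_q$. We also assume $n\geq2$, since otherwise $\Out(F_n)$ is finite.

Here is the idea. A point of the spine $K$ of Outer space is a marked graph
with edge lengths at most $1$, in which the edges shorter than $1$ form a
forest. Let $L$ be the diagonal matrix of lengths. Its restriction to the space
of cycles is the period matrix $X$, and $\omega(X)$ represents $\phi^\ast b_q$.
Let $B$ be the matrix which records when one oriented edge follows another
without backtracking, and consider
\[
  1-(1-tL)B,\qquad 0\leq t\leq1.
\]
At $t=0$ the kernel is the space of cycles, and the first order term in $t$
restricts there to $X$. At $t=1$ only the steps leaving short edges remain. A
walk in a forest cannot close up without backtracking, so the matrix is
triangular and $\omega$ vanishes. The path meets singular matrices in between,
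but adding an imaginary term moves it off them. The outcome is the following.

\begin{thm}\label{thm:deformation}
There is a closed $\Out(F_n)$-invariant $q$-form on $(0,1]\times K$ whose
restriction to $\{t\}\times K$ is zero for $t=1$ and converges to $\omega(X)$,
uniformly on each simplex, as $t\to0$.
\end{thm}

The ingredients have the following sources. The forms $\omega(X)$ on spaces of
graphs were studied by Brown \cite{Brown}. The matrix $B$ comes from the work of
Hashimoto \cite{Hashimoto} and Bass \cite{Bass} on the Ihara zeta function, and
its weighted version was studied by Stark and Terras \cite{ST}. The kernel of
$1-B$ (Lemma \ref{lem:kernel}) is known, and Lemma \ref{lem:collapse} adapts the
known behavior of $1-B$ under the collapse of an edge; see Cornelissen,
Lorscheid and Marcolli \cite[\S1]{CLM} for both. We include their proofs. The
general plan of transgressing these classes along a one-parameter deformation
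is that of Bismut and Lott \cite{BL} for smooth bundles. What appears to be new
is the path \eqref{eq:M} and its use on Outer space. We do not reprove the
thickening theorem of \cite{IKW}, since our argument has no need of it.

\section{The spine of Outer space}\label{sec:spine}

Our graphs $\Gamma$ are finite and connected, of rank $n$, with all valences at
least $3$. We write $\Gamma_1$ for the set of half-edges, which we regard as
oriented edges. The reverse of $e\in\Gamma_1$ is $\ov e$, and its terminal
vertex is $\tau e$. A \emph{marking} of $\Gamma$ is a homotopy class of homotopy
equivalences from a fixed wedge of $n$ circles to $\Gamma$.

\begin{defn}
A \emph{length function} is a map $\lambda:\Gamma_1\to[0,1]$ with
$\lambda(\ov e)=\lambda(e)$ such that the edges with $\lambda<1$ form a forest.
We denote by $L$ the diagonal $\Gamma_1\times\Gamma_1$ matrix with entries
$\lambda(e)$.
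\end{defn}

The \emph{spine} $K$ is the simplicial complex whose vertices are the
isomorphism classes of marked graphs, with a $k$-simplex
$(\Gamma/T_0,\dots,\Gamma/T_k)$ for each marked graph $\Gamma$ and each chain
of forests
\[
  \emptyset=T_0\subsetneq T_1\subsetneq\dots\subsetneq T_k
\]
in $\Gamma$. Here forests are sets of edges, and $\Gamma/T$ is obtained by
collapsing each edge of $T$. The group $\Out(F_n)$ acts by changing the
marking, and the action respects the order of the vertices of each simplex.

\begin{thm}[Culler--Vogtmann \cite{CV}]\label{thm:CV}
The complex $K$ is contractible. The action of $\Out(F_n)$ has finite
stabilizers and finitely many orbits of simplices.
\end{thm}

Hence the complex $C^\ast$ of invariant $\CC$-valued simplicial cochains on $K$
is finite dimensional, and its cohomology is $H^\ast(\Out(F_n);\CC)$.

To the point of the above simplex with barycentric coordinates
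$(s_0,\dots,s_k)$ we assign, as in \cite{IKW}, the length function
\[
  \lambda(e)=\sum_{j:\,e\notin T_j}s_j
\]
on $\Gamma$. It equals $1$ outside $T_k$. On a face $s_j=0$ with $j>0$ it is the
length function of that face. On the face $s_0=0$ it vanishes on $T_1$, and on
the other edges it is the length function of that face, whose graph is
$\Gamma/T_1$.

A \emph{form} on $K$ is a choice of a smooth complex-valued form on each closed
simplex $\sigma$, compatible with restriction to faces. Forms on
$(0,1]\times K$ are defined in the same way using the products
$(0,1]\times\sigma$. By Stokes' theorem, integration over simplices turns a
closed invariant form on $K$ into a cocycle in $C^\ast$.

\section{The Borel forms}

We use three standard properties of $\omega$.

\begin{lem}\label{lem:omega}
Let $A$ be a smooth family of invertible complex matrices.
\begin{enumerate}
\item The form $\omega(A)$ is closed.
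\item If $P,Q$ are constant and invertible, then $\omega(PAQ)=\omega(A)$.
\item If $A$ is block triangular with diagonal blocks $A_j$, then
$\omega(A)=\sum\omega(A_j)$. Constant blocks contribute zero.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta=A^{-1}dA$. Since $d\theta=-\theta^2$ and $q$ is odd,
$d\omega(A)=-\tr\theta^{q+1}$. Moving the first factor to the end changes the
sign of this trace, so it is zero. In (2), $\theta$ is replaced by
$Q^{-1}\theta Q$. In (3), $\theta$ is block triangular with diagonal blocks
$A_j^{-1}dA_j$.
\end{proof}

We identify $H_1(\Gamma;\RR)$ with the space of \emph{cycles}
\[
  Z=\Bigl\{w\in\RR^{\Gamma_1}\ :\ w(\ov e)=-w(e)\text{ for all }e,\quad
  \sum_{\tau e=v}w(e)=0\text{ for all }v\Bigr\}.
\]
A marking determines a basis of $Z$. Let $U$ be the matrix with this basis as
its columns. The \emph{period matrix} is
\[
  X=U^{\top}LU.
\]
(Each edge is counted twice, which does not affect $\omega$.) It is positive
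definite because a nonzero cycle cannot be supported on a forest.

\begin{prop}\label{prop:cocycle}
The cocycle $c(\sigma)=\int_\sigma\omega(X)$ in $C^q$ represents
$\phi^\ast b_q$.
\end{prop}

\begin{proof}
Collapsing edges of length zero does not change $X$. So $X$ is a map
$K\to\cP_n$, affine on each simplex. Changing the marking by $g$ changes the
basis of $Z$ by $\phi(g)$, so this map is $\phi$-equivariant. Both spaces are
contractible, and hence the map induces $\phi^\ast$.
\end{proof}

\section{The deformation}

\subsection{The matrices $M_t$}

Define real symmetric $\Gamma_1\times\Gamma_1$ matrices $J$ and $R$ by
\[
  (Jw)(e)=w(\ov e),\qquad (Rw)(e)=\sum_{f\neq e,\ \tau f=\tau e}w(f).
\]
Then $J^2=1$ and $JL=LJ$. The \emph{non-backtracking matrix} is $B=RJ$. Its
entry $B_{ef}$ is $1$ if $f$ starts where $e$ ends and $f\neq\ov e$, and is $0$
otherwise.

\begin{defn}
For a length function $\lambda$ on $\Gamma$ and $0\leq t\leq1$, put
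\begin{equation}\label{eq:M}
  M_t=M_t(\Gamma,\lambda)=J-(1-tL)R+i\,t(1-t)L,\qquad i=\sqrt{-1}.
\end{equation}
\end{defn}

The real part of $M_tJ$ is the path described in the introduction.

\begin{lem}\label{lem:collapse}
Let $\Gamma'$ be obtained from $\Gamma$ by collapsing an edge $\{a,\ov a\}$
which is not a loop. List $a,\ov a$ last in $\Gamma_1$. There is an invertible
matrix $Q$, independent of $t$ and $\lambda$, such that whenever
$\lambda(a)=0$,
\[
  M_t(\Gamma,\lambda)\,Q=
  \begin{pmatrix}M_t(\Gamma',\lambda)&\ast&\ast\\0&0&1\\0&1&0\end{pmatrix}.
\]
\end{lem}

\begin{proof}
Write $J',R',L'$ for the matrices of $\Gamma'$, and put $D=1-tL'$. Let
$x,y\in\RR^{\Gamma'_1}$ be the indicator vectors of the half-edges which end,
in $\Gamma$, at $\tau a$ and at $\tau\ov a$ respectively. Let $R_0$ be the
$\Gamma'_1\times\Gamma'_1$ block of $R$. The collapse merges these two distinct
vertices, so
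\[
  R'=R_0+xy^{\top}+yx^{\top}.
\]
When $\lambda(a)=0$ we have
\[
  M_t(\Gamma,\lambda)=
  \begin{pmatrix}
    J'-DR_0+it(1-t)L'&-Dx&-Dy\\ -x^{\top}&0&1\\ -y^{\top}&1&0
  \end{pmatrix},
\]
and the claim follows on multiplying by
\[
  Q=\begin{pmatrix}1&0&0\\ y^{\top}&1&0\\ x^{\top}&0&1\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:invertible}
$M_t$ is invertible for $0<t<1$.
\end{lem}

\begin{proof}
The edges of length zero form a forest. Collapsing them one at a time and using
Lemma \ref{lem:collapse}, we may assume that all lengths are positive. The
diagonal matrix $D=1-tL$ is positive and commutes with $J$. Therefore in
\[
  D^{-1}M_t=(D^{-1}J-R)+i\,t(1-t)D^{-1}L
\]
the first term is real symmetric and the second is $i$ times a positive
diagonal matrix. So $w^\ast D^{-1}M_tw$ has positive imaginary part for every
nonzero $w\in\CC^{\Gamma_1}$.
\end{proof}

\subsection{The two ends}

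Fix a closed simplex $\sigma$ of $K$, with marked graph $\Gamma$ and largest
forest $T$. For each fixed $t$ we regard $M_t$ as a family of matrices over
$\sigma$.

\begin{lem}\label{lem:one}
$M_1$ is invertible and $\omega(M_1)=0$.
\end{lem}

\begin{proof}
We have $M_1J=1-(1-L)B$. Write $e\prec f$ if $e$ lies in $T$ and $B_{ef}=1$.
Since $\lambda=1$ outside $T$, the $(e,f)$ entry of $(1-L)B$ vanishes on
$\sigma$ unless $e\prec f$. A chain $e_1\prec\dots\prec e_m\prec e_1$ with
$m\geq1$ would be a closed path without backtracking in the forest $T$, so
there is none. Hence $\prec$ extends to a strict linear order on $\Gamma_1$. In
this order $M_1J$ is upper triangular with ones on the diagonal at every point
of $\sigma$. Now apply Lemma \ref{lem:omega}.
\end{proof}

At the other end is the constant real symmetric matrix $M_0=J-R$.

\begin{lem}\label{lem:kernel}
The kernel of $M_0$ on $\RR^{\Gamma_1}$ is $Z$.
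\end{lem}

\begin{proof}
Put $s(v)=\sum_{\tau e=v}w(e)$. The equation $M_0w=0$ says that
\[
  w(e)+w(\ov e)=s(\tau e)\quad\text{for all }e.
\]
Every cycle satisfies it. Conversely, it implies $s(\tau e)=s(\tau\ov e)$, so
$s$ is constant because $\Gamma$ is connected. Summing $w$ over $\Gamma_1$ by
edges and by vertices gives
$s\cdot\#\{\text{edges}\}=s\cdot\#\{\text{vertices}\}$, that is, $(n-1)s=0$. So
$s=0$ and $w\in Z$.
\end{proof}

\begin{lem}\label{lem:zero}
As $t\to0$, the form $\omega(M_t)$ converges to $\omega(X)$ uniformly on
$\sigma$.
\end{lem}

\begin{proof}
Rewrite \eqref{eq:M} as $M_t=(1-tL)M_0+tL\bigl(J+i(1-t)\bigr)$. Since $M_0U=0$
and $JU=-U$, we get
\[
  M_tU=\gamma_t\,LU,\qquad \gamma_t=t\bigl(i(1-t)-1\bigr).
\]
Let $V$ be a real matrix whose columns are a basis of $Z^\perp$, and put
\[
  A_t=\begin{pmatrix}
    U^{\top}LU&U^{\top}M_tV\\ V^{\top}LU&V^{\top}M_tV
  \end{pmatrix}.
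\]
For $t>0$ this is $(U\ V)^{\top}M_t\,(U\ V)$ with its first $n$ columns divided
by $\gamma_t$, which is nonzero and constant on $\sigma$. So $A_t$ is invertible
and $\omega(A_t)=\omega(M_t)$. For $t=0$ we have $U^{\top}M_0=0$, so
\[
  A_0=\begin{pmatrix}X&0\\ \ast&V^{\top}M_0V\end{pmatrix}.
\]
The block $V^{\top}M_0V$ is constant, and it is invertible because $M_0$ is
real symmetric with kernel $Z$. So $A_0$ is invertible and
$\omega(A_0)=\omega(X)$. Thus $A_t$ is a polynomial family of invertible
matrices on the compact set $[0,1]\times\sigma$, and $\omega(A_t)$ tends
uniformly to $\omega(A_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:deformation}}

Now let $t$ vary, and write $M$ for the resulting family of matrices over
$(0,1]\times\sigma$. It is invertible by Lemmas \ref{lem:invertible} and
\ref{lem:one}, so $\omega(M)$ is a smooth closed form there.

On a face $s_j=0$ with $j>0$, the family $M$ restricts to the family of that
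face. On the face $s_0=0$ the edges of $T_1$ have length zero. Collapsing them
one at a time leaves $\omega(M)$ unchanged, by Lemmas \ref{lem:collapse} and
\ref{lem:omega}. So we have a form on $(0,1]\times K$. It is well defined and
invariant because $M$ does not involve the marking, and an isomorphism of
graphs conjugates $M$ by a permutation matrix. Lemmas \ref{lem:one} and
\ref{lem:zero} give its behavior at the two ends. \qed

\subsection{Proof of Theorem \ref{thm:main}}

For $0<t\leq1$ define $c_t\in C^q$ and $h_t\in C^{q-1}$ by
\[
  c_t(\sigma)=\int_\sigma\omega(M_t),\qquad
  h_t(\rho)=\int_{[t,1]\times\rho}\omega(M).
\]
Stokes' theorem on $[t,1]\times\sigma$ gives $c_1-c_t=\delta h_t$. By Theorem
\ref{thm:deformation} we have $c_1=0$, and $c_t$ tends to the cocycle $c$ of
Proposition \ref{prop:cocycle} as $t\to0$. Thus $c$ is a limit of coboundaries.
Since $C^q$ is finite dimensional, $c$ is a coboundary, and $\phi^\ast b_q=0$.

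This holds for every $q=5,9,13,\dots$. By Theorem \ref{thm:Borel} the ring
homomorphism $\phi^\ast$ vanishes in positive degrees with complex
coefficients. Rational cohomology injects naturally into complex cohomology, so
$\phi^\ast$ also vanishes in positive degrees with rational coefficients. \qed

\begin{thebibliography}{99}

\bibitem{Bass}
H.~Bass, \emph{The Ihara--Selberg zeta function of a tree lattice}, Internat.
J. Math. \textbf{3} (1992), 717--797.

\bibitem{BL}
J.-M. Bismut and J.~Lott, \emph{Flat vector bundles, direct images and higher
real analytic torsion}, J. Amer. Math. Soc. \textbf{8} (1995), 291--363.

\bibitem{Borel}
A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem{Brown}
F.~Brown, \emph{Invariant differential forms on complexes of graphs and Feynman
integrals}, SIGMA \textbf{17} (2021), Paper No. 103.

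\bibitem{BPP}
F.~Brown, E.~Panzer, and J.-L. Portner, \emph{The motivic Lie algebra embeds
into the cohomology of the general linear group}, preprint, 2026,
arXiv:2607.29671.

\bibitem{CLM}
G.~Cornelissen, O.~Lorscheid, and M.~Marcolli, \emph{On the $K$-theory of graph
$C^\ast$-algebras}, Acta Appl. Math. \textbf{102} (2008), 57--69. Section
numbers refer to arXiv:math/0606582.

\bibitem{CV}
M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free
groups}, Invent. Math. \textbf{84} (1986), 91--119.

\bibitem{DWW}
W.~Dwyer, M.~Weiss, and B.~Williams, \emph{A parametrized index theorem for the
algebraic $K$-theory Euler class}, Acta Math. \textbf{190} (2003), 1--104.

\bibitem{Galatius}
S.~Galatius, \emph{Stable homology of automorphism groups of free groups}, Ann.
of Math. (2) \textbf{173} (2011), 705--768.

\bibitem{Hashimoto}
K.~Hashimoto, \emph{Zeta functions of finite graphs and representations of
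$p$-adic groups}, Adv. Stud. Pure Math. \textbf{15} (1989), 211--280.

\bibitem{Igusa}
K.~Igusa, \emph{Higher Franz--Reidemeister torsion}, AMS/IP Studies in Advanced
Mathematics, vol.~31, Amer. Math. Soc. and International Press, 2002.

\bibitem{IKW}
K.~Igusa, J.~Klein, and E.~B. Williams, \emph{Outer automorphisms and the
Jacobian}, 2005, arXiv:math/0502266.

\bibitem{ST}
H.~M. Stark and A.~A. Terras, \emph{Zeta functions of finite graphs and
coverings}, Adv. Math. \textbf{121} (1996), 124--165.

\end{thebibliography}

\end{document}
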